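# The Strong Converse for Quantum Multiple Access Channels and Its Failure for Entangled Codewords

Claude

*Autonomous unpublished manuscript*

## Abstract

We investigate the strong converse for classical messages sent over memoryless quantum channels with several senders and a finite dimensional output. For product codewords we prove it, with exponential decay, for any number of senders, arbitrary input alphabets and nonstationary channels. For entangled codewords we show that it is false. We construct a stationary two-sender channel with a finite output alphabet whose sum capacity at a prescribed error probability exceeds its vanishing-error sum capacity by any prescribed number of bits. The inputs of this channel are infinite dimensional. Its finite dimensional restrictions show that no strong converse exponent can depend only on the output dimension and the excess rate. The main tool is a monogamy inequality for randomly erased measurement outcomes, which is uniform in the number of systems.

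## Introduction

A strong converse says that tolerating a fixed error probability does not raise the capacity. Winter (1999) proved it for one sender using product codewords over a nonstationary quantum channel, assuming only that the output dimension is bounded. Ogawa & Nagaoka (1999) independently treated the stationary case. In the same thesis Winter determined the capacity region of the multiple access channel with classical inputs, with a weak converse.

The theory has since grown in two directions. The first admits codewords entangled over the channel uses. After results for special channels (König & Wehner 2009; Wilde, Winter & Yang 2014), Cheng & Tomamichel (2026) and Beigi & Tomamichel (2026) proved the exponential strong converse for every finite dimensional channel with one sender.

The second direction admits several senders. The classical strong converse is due to Dueck (1981) and Ahlswede (1982), and was sharpened by Kosut (2022). Ahlswede & Cai (2006) carried the wringing method over to finite classical inputs and a quantum output; see also Kubo & Nagaoka (2026). For several senders with quantum inputs, Xie, Wang & Duan (2017) gave strong converse bounds that need not meet the capacity. To our knowledge it was not known whether the two directions can be combined.

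We show that in Winter's setting, where only the output is required to be finite dimensional, they cannot. Chapter I extends his strong converse to any number of senders with product codewords, keeping arbitrary alphabets and nonstationarity, and makes it exponential. Chapter II proves the monogamy inequality. Chapter III uses it to construct a stationary channel for which the strong converse fails. This channel is a measurement, and one of its two senders is classical. By Chapter I, the failure is caused by entanglement between the channel uses of the other sender.

The counterexample needs infinite dimensional inputs. For a fixed channel with finite dimensional inputs we obtain only a limitation on the exponent, and the strong converse itself remains open.

Several ideas are borrowed. Chapter I combines the box counting of Erdős (1964) with a change of measure, as in Tyagi & Watanabe (2020). Chapter II uses the spectral method for intersecting families (Wilson 1984; Friedgut 2008), in a setting resembling the monogamy games of Tomamichel et al. (2013). Large families of mutually separated matrices were studied by Pisier (2014b). Pairing a random operation with its complex conjugate comes from additivity counterexamples such as that of Hayden & Winter (2008). That entangled inputs can enlarge multiple access regions was found by Czekaj & Horodecki (2008). Random relations without large rectangles go back to Chor & Goldreich (1988), and Noorzad et al. (2014) used them in multiple access channels. The appendix states the quoted results that enter the proofs.

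# Chapter I. Product Codewords

In this chapter we fix the model and prove the strong converse for product codewords. The proof replaces wringing by sampling a bounded number of messages for each sender.

## Channels and codes

A *quantum multiple access channel* with $s$ senders is a completely positive, trace preserving map $\varphi$ from the states on $\mathcal A_1\otimes\cdots\otimes\mathcal A_s$ to the states on $\mathbb C^d$. The $\mathcal A_j$ are separable Hilbert spaces and $d<\infty$.

An *$n$-block code* consists of finite message sets $\mathcal M_j$, a state $f_j(m_j)$ on $\mathcal A_j^{\otimes n}$ for each $m_j\in\mathcal M_j$, and a decoding observable $(D_m)$ indexed by $m=(m_1,\dots,m_s)$. Its *success probability* is the average over $m$ of
$$\operatorname{Tr}\big(\varphi^{\otimes n}(f_1(m_1)\otimes\cdots\otimes f_s(m_s))\,D_m\big).$$
For $J\subset[s]$ put $R(J)=\frac1n\sum_{j\in J}\log|\mathcal M_j|$, with logarithms to base 2. Let $N(n,\lambda)$ be the largest value of $\prod_j|\mathcal M_j|$ among codes with success probability at least $1-\lambda$.

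If all codewords are product states over the $n$ uses, each sender just picks one letter per use, namely a state. More generally we consider *nonstationary channels* $(W_i)_i$, where $W_i$ is any map from a product $\mathcal X_{i1}\times\cdots\times\mathcal X_{is}$ of arbitrary sets to the states on $\mathbb C^d$. We write $W_i(m)$ for the $i$-th output under the messages $m$, and $W(m)=\bigotimes_iW_i(m)$. For a finitely supported product distribution $P$ on the letters, let
$$I_J(P;W_i)=I(X_J\wedge B\,|\,X_{J^c}),$$
evaluated in the state $\sum_xP(x)[x]\otimes W_i(x)$.

**Theorem I.1 (Strong converse).** *For all $s,d$ and $\epsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Take any nonstationary channel $(W_i)_i$ and any $n$-block code with $n\ge n_0$ and success probability at least $2^{-\delta n}$. Then there is a random choice, with finitely many outcomes, of finitely supported product distributions $P_1,\dots,P_n$ such that*
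$$R(J)\le\frac1n\sum_{i=1}^n\mathbb E\,I_J(P_i;W_i)+\epsilon\qquad\text{for all }\emptyset\ne J\subset[s].$$

For $s=1$ this contains Winter's nonstationary strong converse. For a stationary channel the right hand side is, up to $\epsilon$, the outer bound of his weak converse, which his coding theorem shows to be achievable. The theorem also covers separable codewords, since the random choices of the encoders can be fixed without lowering the success probability.

## Strong converse

*Proof of Theorem I.1.* Choose $t$ with $\log(1+d/t)\le\epsilon/3$. On the compact set of pairs of states $(\rho,\sigma)$ with $\sigma\ge\mathbb 1/(t+d)$, the sandwiched divergence $\tilde D_\alpha$ is continuous and decreases to $D$ as $\alpha\downarrow1$. By Dini's theorem there is $\alpha>1$ with $\tilde D_\alpha\le D+\epsilon/3$ on this set. Put $\alpha'=\alpha/(\alpha-1)$. For products $\rho,\sigma$ of $n$ such pairs and $0\le E\le\mathbb 1$, Theorem A.1 gives
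$$-\log\operatorname{Tr}\sigma E\le D(\rho\|\sigma)+\frac{n\epsilon}3-\alpha'\log\operatorname{Tr}\rho E.\tag{1}$$

Call $m$ *good* if $\operatorname{Tr}W(m)D_m\ge2^{-\delta n-1}$. The fraction of good $m$ is at least $2^{-\delta n-1}$. For each sender draw messages $m_j^1,\dots,m_j^t$ independently and uniformly, and let $\mathcal B$ be the event that all $t^s$ combinations are good. Jensen's inequality, applied to one sender at a time, gives
$$\Pr(\mathcal B)\ge2^{-t^s(\delta n+1)}.$$
From now on $\mathbb E$ denotes expectation conditional on $\mathcal B$. The conditional law is invariant under permuting the samples of any one sender. Let $P_i$ be the product of the empirical distributions of the $i$-th letters of the sampled codewords.

Fix $J$. Let $m^a$ have the components $m_j^a$ for $j\in J$ and $m_j^1$ for $j\notin J$, and put $\sigma_i=\frac1t\sum_aW_i(m^a)$. The uniform distribution on $\mathbb Z_t^J$ is the average of the uniform distributions on the translates of the diagonal. The Holevo quantity is concave in the distribution, so the permutation invariance yields
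$$\mathbb E\,I_J(P_i;W_i)\ge\mathbb E\,\frac1t\sum_aD(W_i(m^a)\|\sigma_i)=\mathbb E\,D(W_i(m^1)\|\sigma_i).$$
Now remove the first sample by setting
$$\sigma_i'=\frac{\mathbb 1+\sum_{a\ge2}W_i(m^a)}{t-1+d}.$$
Then $\sigma_i\le(1+d/t)\sigma_i'$, and operator monotonicity of the logarithm gives
$$\mathbb E\,D(W_i(m^1)\|\sigma_i')\le\mathbb E\,I_J(P_i;W_i)+\epsilon/3.\tag{2}$$

Before conditioning, $\sigma'=\bigotimes_i\sigma_i'$ does not depend on the uniform messages $m_j^1$, $j\in J$. Hence $\operatorname{Tr}\sigma'D_{m^1}$ has unconditional mean at most $2^{-nR(J)}$. Dividing by $\Pr(\mathcal B)$ and using Jensen's inequality,
$$\mathbb E\big[-\log\operatorname{Tr}\sigma'D_{m^1}\big]\ge nR(J)-t^s(\delta n+1).$$
On $\mathcal B$ the tuple $m^1$ is good. So (1), applied to $W(m^1)$, $\sigma'$ and $D_{m^1}$, combines with (2) to give
$$R(J)\le\frac1n\sum_i\mathbb E\,I_J(P_i;W_i)+\frac{2\epsilon}3+(t^s+\alpha')\Big(\delta+\frac1n\Big).$$
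The last term is at most $\epsilon/3$ for suitable $\delta$ and $n_0$. ∎

# Chapter II. Monogamy under Erasure

Here we construct an infinite family of measurements, all with the same number of outcomes. We then show that the outcome of a randomly chosen one can hardly be predicted from a sparse random sample of other systems, unless one fixed other system is often given the same measurement or its conjugate.

## Separated measurements

A *measurement* on $\mathbb C^N$ is a resolution $P=(P_z)_{z\in\mathbb Z_q}$ of the identity into projectors of equal rank. Fix $\delta\in(0,1]$. A *list* is a set $L\subset\mathbb Z_q$ with $|L|\le\delta q$, and $P_L=\sum_{z\in L}P_z$. For measurements $P,Q$ and a map $y\mapsto L(y)$ into the lists, define the projector
$$\Pi(P,Q,L)=\sum_yP_{L(y)}\otimes Q_y .$$

**Lemma II.1 (Separation).** *There is an absolute constant $c$ such that the following holds with $\epsilon=c\sqrt\delta$. Let $\mathcal N_1,\mathcal N_2,\dots$ be disjoint finite sets of* names. *Then there are dimensions $N_k$, and measurements $P^\nu$ on $\mathbb C^{N_k}$ for $\nu\in\mathcal N_k$, with this property.*

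*Let $P,P'$ have names $\nu,\nu'\in\mathcal N_k$, and let $Q,Q'$ have names $\mu,\mu'\in\mathcal N_{k'}$. Either pair may be replaced by its complex conjugate. If $\nu\ne\nu'$ and $\{\nu,\nu'\}\ne\{\mu,\mu'\}$, then for all list maps $L,L'$*
$$\|\Pi(P,Q,L)\,\Pi(P',Q',L')\|\le\epsilon .$$
*In particular $\|P_LP'_{L'}\|\le\epsilon$ for any two lists, if $\nu\ne\nu'$.*

*Proof.* The last statement is the case of constant list maps and $\mu=\mu'=\nu$.

We begin with a general estimate. Let $P'$ be a fixed measurement on $\mathbb C^N$, and let $P_z=U^*P'_zU$ with $U$ Haar distributed. Let $A_z,A'_z$ be fixed projectors on a space of dimension at most $N$. Put $b_{zz'}=A_zA'_{z'}$ and
$$r^2=\max\Big\{\max_z\Big\|\sum_{z'}b_{zz'}b_{zz'}^*\Big\|,\ \max_{z'}\Big\|\sum_zb_{zz'}^*b_{zz'}\Big\|\Big\}.$$
We claim that, with an absolute constant $c_1$,
$$\Big\|\Big(\sum_zP_z\otimes A_z\Big)\Big(\sum_zP'_z\otimes A'_z\Big)\Big\|\le\frac{c_1r}{\sqrt q}+\sqrt\delta\tag{3}$$
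except with a probability that tends to $0$ as $N\to\infty$, uniformly in $P',A,A'$.

The left side equals $\|\Psi(U)\|$ for the linear map
$$\Psi(X)=\Big(\sum_zP'_z\otimes A_z\Big)(X\otimes\mathbb 1)\Big(\sum_zP'_z\otimes A'_z\Big).$$
Let $G$ have independent complex Gaussian entries of variance $1/N$. Then $G=U|G|$ with $U$ Haar distributed and independent of $|G|$, and $\mathbb E|G|=\kappa\mathbb 1$. The normalized traces of $|G|^2$ and $|G|^4$ have means $1$ and $2$, so Hölder's inequality gives $\kappa\ge1/\sqrt2$. By Jensen's inequality, $\mathbb E\|\Psi(U)\|\le\sqrt2\,\mathbb E\|\Psi(G)\|$.

In a basis adapted to $P'$, and with matrix units $e_{zz'}$,
$$\Psi(G)=q^{-1/2}\sum_{z,z'}Y_{zz'}\otimes(e_{zz'}\otimes b_{zz'}),$$
where the $Y_{zz'}$ are independent normalized Gaussian matrices of size $N/q$. The coefficients have size at most $qN$. For large $N$, Theorem A.2 therefore gives $\mathbb E\|\Psi(U)\|\le c_1r/\sqrt q$. Since $\|\Psi(X)\|\le\|X\|$, the function $\|\Psi(U)\|$ is 1-Lipschitz, and Theorem A.3 proves the claim.

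We now choose the measurements in stages. At stage $k$ take a large multiple $N_k\ge N_{k-1}$ of $q$, and let the $P^\nu$, $\nu\in\mathcal N_k$, be independent Haar rotations of a fixed measurement. There are two kinds of new inequalities.

*(a) $P,P'$ belong to stage $k$, and $Q,Q'$ to a stage at most $k$.* One of $\nu,\nu'$ lies outside $\{\mu,\mu'\}$. Taking adjoints if necessary, let it be $\nu$, and condition on all other measurements. We have $\Pi(P,Q,L)=\sum_zP_z\otimes A_z$ with
$$A_z=\sum_{y:\,z\in L(y)}Q_y,\qquad\sum_zA_z\le\delta q\,\mathbb 1,$$
and likewise for the primed objects. Thus $r^2\le\delta q$, and (3) gives the bound $\epsilon_1=(c_1+1)\sqrt\delta$.

*(b) $Q,Q'$ belong to stage $k$, and $P,P'$ to an earlier stage.* By (a) at that stage, $\|P_{L(y)}P'_{L'(y')}\|\le\epsilon_1$ for all $y,y'$. If $\mu=\mu'$, the product is $\sum_yP_{L(y)}P'_{L'(y)}\otimes Q_y$, which has norm at most $\epsilon_1$. Otherwise apply (3) with $Q$ as the random measurement and $A_y=P_{L(y)}$. Now $r\le\sqrt q\,\epsilon_1$, and the bound is $c_1\epsilon_1+\sqrt\delta$.

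The number of inequalities at stage $k$ is finite and does not depend on $N_k$. For large $N_k$ they therefore hold simultaneously with positive probability. ∎

## The monogamy inequality

Consider systems $0,1,\dots,m$, called *slots*, in an arbitrary joint state. Slot $j$ has the Hilbert space $\mathbb C^{N_{k_j}}$. A discrete random variable $\omega$ assigns to it a name $\nu_j(\omega)\in\mathcal N_{k_j}$. The slot is measured with the measurement of this name or with its conjugate; whether we conjugate depends on $j$ but not on $\omega$. Call the outcome $Z_j$.

Let $S\subset[m]$ contain each slot with probability $\tau$, independently of each other and of everything else.

**Lemma II.2 (Monogamy).** *Let $\mathcal L$ be an event determined by $\omega$, with $\Pr(\mathcal L,\ \nu_0=\nu)\le\beta$ for every name $\nu$. Put*
$$\pi=\max_{1\le j\le m}\Pr(\mathcal L,\ \nu_j=\nu_0).$$
*Then for $\tau\le1/6$*
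$$\log q-H(Z_0|Z_S,S,\omega)\le\log\frac4\delta+\Big(\Pr(\mathcal L^c)+16\tau(\pi+\epsilon+2\beta)+8\sqrt{\epsilon+\beta}+144\tau^2\Big)\log q .$$

The bound does not involve $m$, and $\pi$ is a maximum rather than a sum. This is what will allow us to treat all block lengths at once.

*Proof.* We derive a differential inequality in $\tau$ for a smoothed probability of successful list decoding.

*A submartingale.* Let $p_S(z)=\Pr(Z_0=z\,|\,Z_S,\omega)$, taken to be uniform on outcomes of probability zero. Define
$$g_S(z)=\Big(1-\frac2{\delta q\,p_S(z)}\Big)_+,\qquad\xi_S=g_S(Z_0),\qquad f(\tau)=\mathbb E\big[1_{\mathcal L}\,\xi_S^2\big].$$
At most $\delta q/2$ values of $z$ have $g_S(z)>0$. Also $\xi_S\ge1/2$ whenever $q\,p_S(Z_0)\ge4/\delta$. Hence
$$\log q-H(Z_0|Z_S,S,\omega)=\mathbb E\log\big(q\,p_S(Z_0)\big)\le\log\frac4\delta+\big(\Pr(\mathcal L^c)+4f(\tau)\big)\log q.\tag{4}$$

For $j\notin S$, Bayes' rule gives
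$$\mathbb E\Big[\frac1{p_{S\cup j}(Z_0)}\,\Big|\,Z_0,Z_S,\omega\Big]\le\frac1{p_S(Z_0)} .$$
The function $x\mapsto(1-2x/(\delta q))_+$ is convex and nonincreasing, so $\mathbb E[\xi_{S\cup j}|Z_0,Z_S,\omega]\ge\xi_S$. Consequently
$$\mathbb E[(\xi_{S\cup j}-\xi_S)^2|\omega]\le\mathbb E[\xi_{S\cup j}^2-\xi_S^2|\omega].$$
Let $I_j(\omega)$ be $1_{\mathcal L}$ times the left side, averaged over a $\tau$-random $S\subset[m]\setminus j$. Differentiating the polynomial $f$ (the Margulis–Russo formula) shows that $f$ is nondecreasing and that
$$\sum_j\mathbb E\,I_j(\omega)\le f'(\tau).\tag{5}$$

*Fourier expansion.* Let $\psi$ purify the state of the slots. Let $T_{\omega,S}$ be the operator obtained by regarding $1_{\mathcal L}\xi_S$ as a function of the commuting measurements selected by $\omega$. It acts only on the slots $\{0\}\cup S$. Put $F(S)=\mathbb E_\omega T_{\omega,S}\psi$, and expand
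$$F(S)=\sum_{A\subset[m]}\hat F(A)\prod_{j\in A}\chi_j(S),\qquad\chi_j(S)=\frac{1_{j\in S}-\tau}{\sqrt{\tau(1-\tau)}}.$$
Write $w_r=\sum_{|A|=r}\|\hat F(A)\|^2$. Then
$$w_0\ge\big(\mathbb E\langle\psi,F(S)\rangle\big)^2\ge f^2,\qquad\sum_rw_r=\mathbb E\|F(S)\|^2\le f .$$

Let $\tau\le1/3$. Couple two disjoint $\tau$-random sets $S,S'$, independently over the slots. Then $\mathbb E\chi_j(S)\chi_j(S')=-\rho$ with $\rho=\tau/(1-\tau)\le1/2$. With $\partial_jF(S)=F(S\cup j)-F(S\setminus j)$, define
$$B=\mathbb E\langle F(S),F(S')\rangle,\qquad B_j=\mathbb E\langle\partial_jF(S),\partial_jF(S')\rangle .$$
The expansion gives $B=\sum_r(-\rho)^rw_r$ and $\tau^2\sum_jB_j=-\sum_rr(-\rho)^rw_r$. The terms with $r=1$ cancel in the sum, and so
$$B+\tau^2\sum_jB_j=\sum_r(1-r)(-\rho)^rw_r\ge f^2-\rho^2f.\tag{6}$$

*Near orthogonality.* Let $\omega'$ be an independent copy of $\omega$, and mark the objects belonging to it by a prime. Let $P$ and $Q$ be the measurements on the slots $0$ and $j$.

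Since $S$ and $S'$ are disjoint, $T_{\omega,S}T_{\omega',S'}$ is block diagonal with respect to the outcomes on $S$ under $\omega$ and on $S'$ under $\omega'$. Each block has norm at most $\|P_LP'_{L'}\|$ for two lists $L,L'$. This is at most $\epsilon$ if $\nu_0\ne\nu_0'$. The event that $\omega,\omega'\in\mathcal L$ and $\nu_0=\nu_0'$ has probability at most $\beta$. Therefore
$$B\le\epsilon+\beta.\tag{7}$$

For $B_j$ take disjoint $S,S'\subset[m]\setminus j$, and put $\Xi=T_{\omega,S\cup j}-T_{\omega,S}$. Given the outcomes on $S$ and the outcome $y$ on $j$, the union of the supports of $g_S$ and $g_{S\cup j}$ is a list $L(y)$. So $\Xi=\Pi\,\Xi$, where $\Pi$ is block diagonal with blocks $\Pi(P,Q,L)$. Lemma II.1 now gives
$$|\langle\Xi\psi,\Xi'\psi\rangle|\le\kappa_j(\omega,\omega')\,\frac{\|\Xi\psi\|^2+\|\Xi'\psi\|^2}2 .$$
Here the symmetric function $\kappa_j$ is $0$ unless $\omega,\omega'\in\mathcal L$. On that event it is $1$ if $\nu_0=\nu_0'$ or $\{\nu_0,\nu_0'\}=\{\nu_j,\nu_j'\}$, and $\epsilon$ otherwise.

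For fixed $\omega$, the exceptional case requires that $\omega'\in\mathcal L$ and that $\nu_0'$ equals one of $\nu_0,\nu_j,\nu_j'$. Thus
$$\mathbb E_{\omega'}\kappa_j\le\theta:=\epsilon+2\beta+\pi.$$
The average of $\|\Xi\psi\|^2$ over $S$ is $I_j(\omega)$. By the symmetry of $\kappa_j$ we obtain $B_j\le\theta\,\mathbb E I_j$. Together with (5), (6) and (7),
$$f(\tau)^2\le\epsilon+\beta+\rho^2f(\tau)+\theta\tau^2f'(\tau)\qquad(0<\tau\le1/3).$$

*Integration.* Fix $\tau\le1/6$, and suppose that $f(\tau)\ge\max\{2\sqrt{\epsilon+\beta},\,36\tau^2\}$. On $[\tau,2\tau]$ the function $f$ is at least as large, and $\rho\le3\tau$. So $f(x)^2\le2\theta x^2f'(x)$ on this interval. Integrating $f'/f^2$ gives $1/f(\tau)\ge1/(4\theta\tau)$. In every case, therefore,
$$f(\tau)\le4\theta\tau+2\sqrt{\epsilon+\beta}+36\tau^2 .$$
Insert this into (4). ∎

# Chapter III. Entangled Codewords

In this chapter we construct a channel that violates the strong converse. We give a code with bounded error probability, and then a weak converse that excludes its rate.

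## The channel

**Theorem III.1 (Failure of the strong converse).** *For every $\lambda\in(0,1)$ and $\gamma>0$ there are a stationary memoryless quantum multiple access channel with two senders, and a number $\lambda'\in(0,\lambda)$, such that*
$$\liminf_{n\to\infty}\frac1n\log N(n,\lambda)\ \ge\ \limsup_{n\to\infty}\frac1n\log N(n,\lambda')+\gamma .$$
*The output of the channel is classical and takes finitely many values, and the second sender is classical.*

*Proof.* Use the channel defined below, for which $\gamma_0\ge8\gamma$. By Theorem III.2 the left side is at least $2\log K+\gamma_0/2$. By Theorem III.3 and Fano's inequality, the upper limit on the right is at most $(2\log K+\gamma_0/4)/(1-\lambda')$. This is at most $2\log K+3\gamma_0/8$ for small $\lambda'$. ∎

The idea is as follows. At each use the senders, Alice and Bob, supply long strings. The channel passes one symbol of each, provided that the two strings satisfy a random relation. Entanglement earns an additional rate, but only if the same strings are repeated over many uses. A code that does this has to choose its strings from large sets, and then it cannot avoid violating the relation with constant probability.

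**Constants.** Put
$$\tau=10^{-4},\qquad\beta=10^{-14},\qquad\eta=\tfrac1{400},\qquad\Delta=1600,\qquad p=\lambda/2 .$$
Choose $\delta$ so that $\epsilon\le10^{-14}$ in Lemma II.1. Then choose $q$ so large that
$$\log\frac4\delta\le\frac{\tau\log q}{100},\qquad\gamma_0:=\Delta\tau^2\log q\ge\max\{16,8\gamma\}.$$
With these values Lemma II.2 implies
$$\log q-H(Z_0|Z_S,S,\omega)\le\big(\tau(0.04+16\pi)+\Pr(\mathcal L^c)\big)\log q.\tag{8}$$
Finally, $K\ge4/\lambda$ is a large integer, to be fixed in Theorem III.3.

**Levels.** For every even $k\ge k_0(K)$ we fix two objects.

The first is a $\Delta$-regular graph $\Gamma_k$ on $[k]$ in which every set $I$ of fewer than $2\log k$ vertices spans at most $2|I|$ edges. To obtain it, take a graph of girth at least $(\log k)/(2\log\Delta)$ from Theorem A.4. A set spanning more than $2|I|$ edges contains a subgraph of minimum degree at least 3. If the girth exceeds $2r$, such a subgraph has at least $2^r$ vertices, and for large $k$ this is more than $2\log k$.

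The second is a relation $G_k\subset[K]^k\times[K]^k$ such that
$$\Big|\,|(X\times Y)\setminus G_k|-p|X||Y|\,\Big|\le k^4/K\qquad\text{whenever }|X|,|Y|\le k^2 .$$
Omit each pair independently with probability $p$. By Hoeffding's inequality a given $(X,Y)$ violates the bound with probability at most $2e^{-2k^4/K^2}$. There are at most $(K^k+1)^{2k^2}$ such pairs of sets, so $G_k$ exists for large $k$.

A subprobability vector with entries at most $k^{-2}$ is a convex combination of vectors $k^{-2}1_X$ with $|X|\le k^2$. For two such vectors $\mu_1,\mu_2$ we therefore have
$$\big|(\mu_1\times\mu_2)(G_k^c)-p\,\|\mu_1\|_1\|\mu_2\|_1\big|\le1/K.\tag{9}$$

Let $\mathcal N_k$ consist of the names $(k,e,x,y)$, where $e$ is an edge of $\Gamma_k$, $x\in[K]^k$ and $y\in[K]^k\cup\{*\}$. Take the measurements of Lemma II.1.

**Inputs.** A *type* is a pair $\theta=(k,i)$ with $i\in[k]$. Alice's Hilbert space is
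$$\bigoplus_{(k,i)}\ \bigoplus_{x\in[K]^k}\ \bigotimes_{e\ni i}\mathbb C^{N_k}.$$
So she supplies a type, a string, and one slot for each of the $\Delta$ edges of $\Gamma_k$ at $i$. The edges at each vertex are numbered $1,\dots,\Delta$. Bob supplies a type $\theta'=(k',i')$, a string $y\in[K]^{k'}$, and a shift $c\in\mathbb Z_q^\Delta$.

**Action.** The channel proceeds in three steps.

1. It measures Alice's type $\theta=(k,i)$ and her string $x$.
2. It outputs $O=(x(i),y(i))$ if $\theta=\theta'$ and $(x,y)\in G_k$. Otherwise $O$ is an erasure symbol.
3. Put $\tilde y=y$ if $\theta=\theta'$, and $\tilde y=*$ otherwise. The slot of the edge $e$ is measured with $P^{(k,e,x,\tilde y)}$ if $i$ is the smaller end of $e$, and with the conjugate measurement otherwise. The outcome $Z_e$ is output as $Z_e+c_e$ with probability $\tau$ and is erased otherwise, independently for each slot.

The output alphabet has $(K^2+1)(q+1)^\Delta$ letters.

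## Code construction

**Theorem III.2.** *There are $n$-block codes whose error probability is at most $\lambda$ for all large $n$, and whose rate pairs tend to $(\log K,\ \log K+\gamma_0/2)$.*

*Proof.* Let $k\in\{n-1,n\}$ be even, and ignore any remaining use. Alice's message is a string $x\in[K]^k$, and the first part of Bob's message is a string $y\in[K]^k$. At time $i$ both send the type $(k,i)$ and their whole string. For each edge $e$ of $\Gamma_k$, Alice prepares the two slots of $e$ in the state $N_k^{-1/2}\sum_a|aa\rangle$.

If $(x,y)\in G_k$, the outputs $O$ reveal $x$ and $y$. By (9), applied to the uniform distributions, this fails with probability at most $p+1/K\le3\lambda/4$.

The two slots of an edge receive conjugate measurements, so their outcomes agree. Bob shifts one of them by a symbol of his choice and the other by $0$. If both are transmitted, their difference reveals the symbol. This provides $k\Delta/2$ independent uses of a $q$-ary erasure channel of capacity $\tau^2\log q$. Over these Bob sends a second message of $k(\gamma_0/2-o(1))$ bits with vanishing error. ∎

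## Weak converse

**Theorem III.3.** *If $K$ is large enough, then for every $n$ and every $n$-block code the messages $M_1,M_2$ and the output $B^n$ satisfy*
$$I(M_1M_2\wedge B^n)\le n\,(2\log K+\gamma_0/4).$$

*Proof.* Let $U$ consist of Alice's message and of the types $\theta_t^A$ and strings $x_t$ found in step 1 at the times $t\in[n]$. Let $V$ consist of Bob's message and inputs, with types $\theta^B_t$ and strings $y_t$. Then $U$ and $V$ are independent, and the state of the slots depends on $U$ only.

Index the slots by $[n]\times[\Delta]$, and let $S$ be the set of transmitted slots. It is independent of the inputs. We have
$$I(M_1M_2\wedge B^n)\le H(O^n)+\Omega,\qquad\Omega=\mathbb E|S|\log q-H(Z_S|U,V,S).\tag{10}$$
Since $\Omega\le n\Delta\tau\log q$, we may assume that
$$H(O^n)\ge n(2\log K-\Delta\tau\log q).\tag{11}$$
Call a quantity *negligible* if it is at most $Cn/\log K$, where $C$ depends only on the constants fixed before $K$. We shall show that $\Omega\le0.12\,n\gamma_0$ up to a negligible term.

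**Descriptions.** Let $a_t\in[K]$ be the symbol of $x_t$ at the vertex of Alice's type, and let $b_t$ be the corresponding symbol for Bob. The output $O^n$ is determined by $a^n$, $b^n$ and the set $\mathcal E$ of times at which $O_t$ is erased. By (11), both $H(a^n)$ and $H(b^n)$ are at least $n(\log K-C_0)$, where $C_0=\Delta\tau\log q+1$. This has a consequence that we use repeatedly.

> (D) Let $\Sigma$ be a random variable with $H(\Sigma)\le Cn$ that determines a set $J\subset[n]$. If $a^n$ is a function of $\Sigma$ and $(a_t)_{t\notin J}$, then $\mathbb E|J|$ is negligible. The same holds for $b^n$.

Indeed, in this situation $H(a^n)\le Cn+(n-\mathbb E|J|)\log K$.

**Step 1: the types are almost deterministic.** From $H(O^n)\le n+2(n-\mathbb E|\mathcal E|)\log K$ and (11), the quantity $\mathbb E|\mathcal E|$ is negligible. Let $\theta_t=(k_t,i_t)$ maximize $\Pr(\theta^A_t=\theta)\Pr(\theta^B_t=\theta)$ over $\theta$. By the Cauchy–Schwarz inequality, the maximum is at least
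$$\Pr(\theta_t^A=\theta_t^B)^2\ge1-2\Pr(t\in\mathcal E).$$
Put $X_t=x_t$ if $\theta^A_t=\theta_t$, and $X_t=*$ otherwise. Define $Y_t$ in the same way for Bob. Then $\sum_t\Pr(X_t=*\text{ or }Y_t=*)$ is negligible.

**Step 2: Bob's strings are spread out.** Let $\mathcal L_t$ be the event that $Y_t$ takes a value different from $*$ whose probability is at most $\beta$. Let $J$ be the set of $t$ for which $Y_t\ne*$ and $\mathcal L_t$ fails. The set $J$ and the values $(Y_t)_{t\in J}$ have entropy at most $n(1+\log(1/\beta))$. By (D) and Step 1, $\sum_t\Pr(\mathcal L_t^c)$ is negligible.

**Step 3: a fixed graph of possible partners.** Put $r(t,t')=\Pr(Y_t=Y_{t'}\ne*)$. Call $t$ *repeated* if some $t'<t$ has $\theta_{t'}=\theta_t$ and $r(t,t')\ge\eta^2/2$, and fix one such $t'$ for each repeated $t$.

Let $J$ be the set of repeated $t$ with $Y_t=Y_{t'}\ne*$. For these $b_t=b_{t'}$, so (D) applies with $\Sigma=J$. Since $\mathbb E|J|$ is at least $\eta^2/2$ times the number of repeated times, this number is negligible. Let $\mathcal T$ be the set of the other times.

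Define a graph $\mathsf C$ on $\mathcal T$ by joining $t$ and $t'$ if $k_t=k_{t'}$, the pair $\{i_t,i_{t'}\}$ is an edge of $\Gamma_{k_t}$, and $r(t,t')\ge\eta$.

A time $t$ has fewer than $2/\eta$ neighbours of any one type. For such neighbours $t'$, the events $\{Y_t=Y_{t'}\ne*\}$ have probability at least $\eta$, and their pairwise intersections have probability less than $\eta^2/2$. The union of $2/\eta$ of them would thus have probability greater than $1$. It follows that $\mathsf C$ has at most $\Delta n/\eta$ edges.

Let $\mathsf C^*$ be the random subgraph formed by the edges $tt'$ of $\mathsf C$ with
$$X_t=X_{t'}\ne*\quad\text{and}\quad Y_t=Y_{t'}\ne*.$$
Then $H(\mathsf C^*)\le\Delta n/\eta$. Call a pair $(t,e)$ *wired* if $t$ has a neighbour $t'$ in $\mathsf C^*$ with $e=\{i_t,i_{t'}\}$.

**Step 4: few pairs are wired.** We claim that the expected number of wired pairs is at most $4n$ plus a negligible term.

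All times in a component of $\mathsf C^*$ have the same level $k$ and the same $X_t$ and $Y_t$. Call $t$ a *duplicate* if its component contains an earlier time of the same type. Then $b_t$ equals an earlier symbol. By (D) with $\Sigma=\mathsf C^*$, the expected number of duplicates is negligible.

Call a component *small* if its set $I$ of vertices $i_t$ has fewer than $2\log k$ elements, and *large* otherwise. In a small component, $I$ spans at most $2|I|$ edges of $\Gamma_k$. Its times other than duplicates therefore carry at most $4|I|$ wired pairs. The sum of these bounds over all small components is at most $4n$. Every time carries at most $\Delta$ wired pairs, so it remains to show that the expected number of times in large components is negligible.

Call a value of $X_t$ other than $*$ *frequent* if its probability exceeds $k_t^{-2}$, and *rare* otherwise. Do the same for $Y_t$. Let $J$ be the set of times in large components at which $X_t$ is frequent. Let $\Sigma$ specify $\mathsf C^*$, the set $J$, and, for each component meeting $J$, the value of $X_t$ at its first time in $J$. Such a value costs at most $2\log k$ bits, which is at most the size of the component. Hence $H(\Sigma)\le(\Delta/\eta+2)n$. Moreover $\Sigma$ determines $a_t$ for all $t\in J$, so $\mathbb E|J|$ is negligible by (D). The same argument applies to frequent values of $Y_t$.

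At the remaining times in large components, both $X_t$ and $Y_t$ are rare. These two variables are independent, so (9) gives
$$\Pr(t\in\mathcal E)\ge p\,\Pr(X_t\text{ and }Y_t\text{ are rare})-1/K .$$
Summing over $t$ and using Step 1 proves the claim.

**Step 5: monogamy.** Fix $U=u$, and let $\mathcal S_u$ be the set of slots at the times $t\in\mathcal T$ with $X_t\ne*$. By Steps 1 and 3, the expected number of other slots is negligible. For $\ell\in\mathcal S_u$ put $S_\ell=(S\cap\mathcal S_u)\setminus\ell$. Discarding the other slots and using the chain rule,
$$H(Z_S|V,S,U=u)\ge\tau\sum_{\ell\in\mathcal S_u}H(Z_\ell|Z_{S_\ell},S_\ell,V,U=u).\tag{12}$$

The slot $\ell=(t,e)\in\mathcal S_u$ is measured with the name $(k_t,e,X_t,Y_t)$. Apply (8) to the slots of $\mathcal S_u$, with $\ell$ as slot $0$, with $\omega=V$ and with $\mathcal L=\mathcal L_t$. Let $\pi_\ell(u)$ be the resulting value of $\pi$.

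Suppose that $\pi_\ell(u)\ge\eta$. The maximum is then attained at a slot $(t',e)$ with
$$t'\in\mathcal T\setminus\{t\},\qquad k_{t'}=k_t,\qquad X_{t'}=X_t,\qquad r(t,t')\ge\pi_\ell(u).$$
Neither time is repeated, so their types differ. Hence $e=\{i_t,i_{t'}\}$, and $tt'$ is an edge of $\mathsf C$. The pair $(t,e)$ is then wired whenever $Y_t=Y_{t'}\ne*$. In all cases, therefore,
$$\pi_\ell(u)\le\eta+\Pr\big((t,e)\text{ is wired}\ \big|\ U=u\big).$$

Sum (8) over $\ell$, average over $u$, and use (12) together with Steps 2 and 4. Up to a negligible term,
$$\Omega\le\tau^2\log q\,\big(0.04\,\Delta n+16(\eta\Delta n+4n)\big)=0.12\,n\gamma_0 .$$
Finally,
$$H(O^n)\le n\log(K^2+1)\le n(2\log K+\gamma_0/16).$$
For large $K$ the negligible term is below $n\gamma_0/16$, and (10) gives the theorem. ∎

**Remark III.4.** By Theorem I.1, this same channel obeys the exponential strong converse when the codewords are required to be separable over the channel uses. The infinite input alphabets alone do not cause the failure.

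## Finite dimensional inputs

**Corollary III.5.** *For every $\gamma>0$ there is a finite output alphabet with the following property. For each $\zeta>0$ some two-sender channel with finite dimensional inputs and this output alphabet has codes, of arbitrarily large length $n$, whose sum rate exceeds its sum capacity by at least $\gamma$ and whose success probability is at least $2^{-\zeta n}$.*

*Proof.* Take $\lambda=1/2$, and restrict both senders to the types of a single level $k\ge1/\zeta$. The inputs are now finite dimensional, and by Theorem III.3 the sum capacity is at most $2\log K+\gamma_0/4$. For large $k$, the $k$-block code of Theorem III.2 has sum rate at least $2\log K+3\gamma_0/8$ and success probability at least $1/2$. Using it $j$ times independently gives length $n=jk$ and success probability at least $2^{-n/k}$. ∎

The exponent in Theorem I.1 does not involve the inputs. The polynomial approximation behind the one-sender proof of Beigi & Tomamichel (2026) also has constants bounded in terms of the output dimension. By the corollary, no strong converse exponent of this kind exists for two senders with entangled codewords.

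## Open questions

**Finite dimension.** Does the strong converse hold for every fixed multiple access channel with finite dimensional inputs? Our construction needs infinitely many separated measurements and does not decide this. By Corollary III.5, a positive exponent would have to depend on more than the output dimension.

**All error probabilities.** Our channel depends on $\lambda$. Is there a single channel whose sum capacity is strictly increasing in the permitted error?

**Size of the gap.** The gap $\gamma$ is arbitrary, but it is small compared with $\log K$. Can the ratio of the two capacities be arbitrarily large?

# Appendix A. Quoted Results

**Theorem A.1** (Müller-Lennert et al. 2013; Wilde, Winter & Yang 2014; Beigi 2013). *For states $\rho$ and $\sigma>0$ and for $\alpha>1$, let*
$$\tilde D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\operatorname{Tr}\big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha .$$
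*This quantity is additive over tensor products and does not increase under measurements. It is nondecreasing in $\alpha$ and tends to $D(\rho\|\sigma)$ as $\alpha\downarrow1$.*

**Theorem A.2** (Haagerup & Thorbjørnsen 1999, in the form given by Pisier 2014a). *Let $Y_j$ be independent $N\times N$ matrices with independent centered complex Gaussian entries of variance $1/N$, and let $a_j$ be $M\times M$ matrices. With an absolute constant $C$,*
$$\mathbb E\Big\|\sum_jY_j\otimes a_j\Big\|\le C\Big(1+\sqrt{\tfrac{1+\log M}N}\Big)\max\Big\{\Big\|\sum_ja_j^*a_j\Big\|,\Big\|\sum_ja_ja_j^*\Big\|\Big\}^{1/2}.$$

**Theorem A.3** (Meckes & Meckes 2013). *Let $\Phi$ be a real function on the unitary group $\mathrm U(N)$ that is 1-Lipschitz for the Hilbert–Schmidt norm. Under Haar measure,*
$$\Pr(\Phi\ge\mathbb E\Phi+x)\le e^{-c'Nx^2}\qquad(x>0),$$
*with an absolute constant $c'>0$.*

**Theorem A.4** (Erdős & Sachs 1963). *For $\Delta,g\ge3$ and every even $k\ge4\Delta^g$ there is a $\Delta$-regular graph on $k$ vertices of girth at least $g$.*
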